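\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\fourier}{\mathcal{F}}
\newcommand{\domain}{\mathcal{D}}
\newcommand{\ph}{\varphi}
\newcommand{\thet}{\vartheta}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\Arg}{Arg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Quasi-relativistic particle in the box]{Energy levels of the quasi-relativistic particle in the box: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaleta, Kwa\'snicki and Ma{\l}ecki proved that the operator $(-\hbar^2 c^2 d^2/dx^2 + m^2 c^4)^{1/2}$ in an infinite square well of width $2a$ has simple eigenvalues, equal to $(n\pi/2 - \pi/8) \hbar c / a + O(1/n)$. A short, self-contained proof of this theorem is given. Exact eigenfunctions are written down by means of a geometrically convergent series and verified by Cauchy's theorem. Neither the spectral theory of the half-line nor approximate eigenfunctions are needed. The same argument improves the explicit error bound of these authors.
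\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Quantization of the relativistic relation between energy and momentum, for a spinless particle of mass $m > 0$ on a line, leads to the non-local operator
\[
 H_0 = \left( -\hbar^2 c^2 \frac{d^2}{dx^2} + m^2 c^4 \right)^{1/2} ,
\]
where $\hbar$ and $c$ have their usual physical meaning. The particle is confined to the box $D = (-a, a)$ by adding a potential which is zero in $D$ and infinite elsewhere. The resulting Hamiltonian $H$, defined precisely in Preliminaries, has discrete spectrum. Its eigenvalues $E_1 \le E_2 \le \ldots$, listed with multiplicity, are the \emph{energy levels} of the \emph{quasi-relativistic particle in the box}. This article gives a short proof of the following result of Kaleta, Kwa\'snicki and Ma{\l}ecki.

\begin{theorem}[{\cite[Theorem~1.1]{kkm13}}]
\label{th1}
Every eigenvalue of $H$ is simple, and
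\[
 E_n = \left( \frac{n \pi}{2} - \frac{\pi}{8} \right) \frac{\hbar c}{a} + O\left( \frac{1}{n} \right) \qquad \text{as $n \to \infty$.}
\]
\end{theorem}

The proof in~\cite{kkm13} uses a method introduced in~\cite{kkms10} and developed in~\cite{k12, kkm16, z26}. It starts from the generalized eigenfunctions of the half-line problem, which are the subject of~\cite{k11, kmr13}. Two of them are glued together by a cut-off function. One then shows that the result lies in the domain of $H$, and estimates its norm and its residual using the singular kernel of $H_0$. A heat trace bound finally matches these approximate eigenfunctions with the eigenvalues.

The last step has recently become much easier. Kwa\'snicki and Wszo{\l}a~\cite{kw26} proved strict Dirichlet--Neumann bracketing for a class of operators which includes $H$, and this already yields simplicity. For the fractional Laplace operator the Neumann bound is due to Nazarov~\cite{n22}, and Zhang~\cite{z26} combined bracketing with gluing to obtain three terms of the expansion. Bracketing, however, does not detect the term $-\pi/8$, for which the half-line theory and the gluing estimates were still needed. The proof below uses neither. Of the bracketing it requires only the non-strict lower bound, whose short proof is included.

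We also recover the quantitative form of Theorem~\ref{th1}. For $\mu > 0$, let
\begin{equation}
\label{eq:theta}
 \thet_\mu = \frac{1}{\pi} \int_0^{\pi/2} \arcsin \left( \frac{\mu \cos t}{\sqrt{1 + \mu^2}} \right) dt .
\end{equation}
This is the phase shift of~\cite{kkm13}, written in a different way (see Remark~\ref{rem:theta}). Evidently it increases continuously from $0$ to $\pi/8$. Hence for each $n \ge 1$ exactly one $\tilde{\mu}_n > 0$ satisfies
\[
 \frac{m c a}{\hbar} \, \tilde{\mu}_n + \thet_{\tilde{\mu}_n} = \frac{n \pi}{2} .
\]

\begin{theorem}
\label{th2}
For every $n \ge 1$,
\begin{equation}
\label{eq:th2}
 \left| E_n - m c^2 \sqrt{1 + \tilde{\mu}_n^2} \right| < \frac{1}{5 n^2} \left( 2 m c^2 + \frac{\hbar c}{a} \right) \exp\left( -\frac{2 m c a}{\hbar} \right) .
\end{equation}
\end{theorem}

This implies~\cite[Theorem~1.2]{kkm13}, where the right-hand side is
\[
 \frac{8}{n} \left( 3 m c^2 + \frac{\hbar c}{a} \right) \exp\left( -\frac{m c a}{3 \hbar} \right) .
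\]
The proof also shows that the eigenfunctions are alternately even and odd, and it gives a formula for their Fourier transforms. The $L^2$ and $L^\infty$ estimates of eigenfunctions found in~\cite{kkm13} are not considered here.

\begin{remark}
The symbols of $H_0$ for mass $m$ and for mass $0$ differ by at most $m c^2$, so one may let $m \to 0^+$ in~\eqref{eq:th2}. For the massless particle this gives $|E_n - (n\pi/2 - \pi/8) \hbar c / a| \le \hbar c / (5 a n^2)$. By~\cite[Theorem~1.1]{z26}, the order $n^{-2}$ cannot be improved in this case.
\end{remark}

Three sections follow. Preliminaries contain the definition of $H$ and the Neumann bound. In Section~\ref{sec:wall} the phase shift is obtained from an elementary factorization. The eigenfunctions are constructed, and both theorems are proved, in Section~\ref{sec:proofs}.

We close with the idea of the proof and its sources. If $\ph$ is an even or odd eigenfunction with energy $E$, then $(H_0 - E) \ph$ consists of two mirror-image pieces, one behind each wall. We seek the Laplace transform of one piece in the form $e^{-a z} h(z) / p(z)$, where $p$ is a Wiener--Hopf factor. For a single wall, $h$ would be constant. The second wall leads to an integral equation for $h$, whose operator has norm less than $1/4$ in the whole relevant range of energies. A phase condition then selects one energy for each $n$, and the Neumann bound leaves no room for any other eigenvalue.

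Reducing a convolution equation on an interval to an integral equation on a branch cut is a classical device; see~\cite{n58, lm65}. It was applied to eigenvalues of homogeneous kernels by Ukai~\cite{u71}, Pal'tsev~\cite{p03}, and Chigansky and Kleptsyna~\cite{ck18}, and equation~\eqref{eq:h} below is modeled on that approach. Those authors pass from an unknown eigenfunction to the integral equation through a Riemann boundary value problem. We need only the easy converse, so no such problem has to be solved. The factor $p$ appears, in another form, in~\cite{k11}. The final count follows the pattern of~\cite{kkm13}, with the Neumann bound in place of the heat trace.

\section{Preliminaries}

Functions of $x \in \R$ are real-valued, and elements of $L^2(D)$ are extended by zero to $\R$. The Fourier transform is $\fourier f(\xi) = \int_\R e^{-i \xi x} f(x) dx$. Square roots, logarithms and $\Arg$ denote principal branches. Vertical lines in $\C$ are oriented upwards.

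\subsection{Scaling}

The substitution $x \mapsto m c x / \hbar$ turns $H_0$ into $m c^2 (1 - d^2/dx^2)^{1/2}$ and $a$ into $m c a / \hbar$. Both theorems are consistent with this change of units. From now on $\hbar = c = m = 1$, and $a > 0$ is arbitrary.

\subsection{Definition of the Hamiltonian}
\label{sec:def}

The quadratic form of $H_0$ is
\[
 Q(f, g) = \frac{1}{2 \pi} \int_\R \sqrt{1 + \xi^2} \, \fourier f(\xi) \overline{\fourier g(\xi)} \, d\xi .
\]
As in~\cite{kkm13}, $H$ is the Friedrichs extension: the self-adjoint operator on $L^2(D)$ associated with the closure of $Q$ restricted to $C_c^\infty(D)$. Every $\ph \in L^2(D)$ with $Q(\ph, \ph) < \infty$ belongs to the domain of this closure. Indeed, the dilations $\ph(\lambda x)$, $\lambda > 1$, have compact support in $D$ and converge to $\ph$ in the norm given by $Q$ as $\lambda \to 1^+$, and each of them is the limit of its mollifications. Therefore, such a function satisfies $H \ph = E \ph$ as soon as
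\begin{equation}
\label{eq:weak}
 Q(\ph, f) = E \langle \ph, f \rangle \qquad \text{for all $f \in C_c^\infty(D)$.}
\end{equation}

\subsection{A lower bound for eigenvalues}

For nonnegative self-adjoint operators, $S \le T$ means that $\domain(T^{1/2}) \subseteq \domain(S^{1/2})$ and $\|S^{1/2} f\| \le \|T^{1/2} f\|$ for $f \in \domain(T^{1/2})$. The L\"owner--Heinz inequality states that $S \le T$ implies $S^{1/2} \le T^{1/2}$; see~\cite[Chapter~10]{s12}. The next result and its proof are taken from~\cite{kw26}.

\begin{proposition}
\label{prop:neumann}
The spectrum of $H$ is discrete, and $E_{n+1} \ge \sqrt{1 + (n \pi / (2 a))^2}$ for $n \ge 0$.
\end{proposition}

\begin{proof}
Let $\Delta_N$ be the Neumann Laplace operator in $D$, and let $S = (1 - \Delta_N) \oplus 1$ on $L^2(D) \oplus L^2(\R \setminus D)$. The form of $S$ is $\int_\R f^2 + \int_D (f')^2$, so $S \le H_0^2$, and hence $S^{1/2} \le H_0$. Restricting to functions which vanish outside $D$, we get $(1 - \Delta_N)^{1/2} \le H$. The eigenvalues of $-\Delta_N$ are $(n \pi / (2 a))^2$, $n \ge 0$, and the min-max principle gives both assertions.
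\end{proof}

\section{Phase shift at a single potential wall}
\label{sec:wall}

For $\mu > 0$ we write $E = \sqrt{1 + \mu^2}$ and $\rho(t) = \sqrt{1 + E^2 \tan^2 t}$, and we define
\begin{equation}
\label{eq:p}
 p(z) = \exp \left( \frac{1}{\pi} \int_0^{\pi/2} \log (z + \rho(t)) \, dt \right) , \qquad z \in \C \setminus (-\infty, -1] .
\end{equation}
Since $\rho \ge 1$ and $\log \rho$ is integrable, $p$ is holomorphic and zero-free, it is jointly continuous in $(\mu, z)$, and $p(\bar{z}) = \overline{p(z)}$. We also let
\[
 \omega(z) = \sqrt{1 - z^2} , \qquad z \in \Omega = \C \setminus \bigl( (-\infty, -1] \cup [1, \infty) \bigr) ,
\]
so that $\omega(i \xi)$ is the symbol of $H_0$.

\begin{lemma}
\label{lem:p}
We have
\begin{align}
\label{eq:factor}
 p(z) p(-z) & = E + \omega(z) && \text{for $z \in \Omega$,} \\
\label{eq:upper}
 |p(z)|^2 & \le (1 + E)(1 + |z|) && \text{for $z \in \C \setminus (-\infty, -1]$,} \\
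\label{eq:lower}
 |p(z)|^2 & \ge \max(1 + E, |z|) && \text{for $\real z \ge 0$.}
\end{align}
Furthermore, $\Arg p(i \mu) = \thet_\mu$, and
\begin{equation}
\label{eq:thetaest}
 0 < \frac{\pi}{8} - \thet_\mu \le \frac{1}{2 \mu} .
\end{equation}
\end{lemma}

\begin{proof}
Recall the classical integral
\[
 \int_0^{\pi/2} \log(b^2 + E^2 \tan^2 t) \, dt = \pi \log(b + E) , \qquad b \ge 0 ;
\]
the two sides agree at $b = 0$, and both have derivative $\pi / (b + E)$ for $b > 0$. With $b = \omega(z)$, this is~\eqref{eq:factor} for $z \in (-1, 1)$. By analytic continuation, \eqref{eq:factor} holds in $\Omega$.

The number $|p(z)|^2$ is the geometric mean of $|z + \rho(t)|$ over $t \in (0, \pi/2)$, and the geometric mean of $\rho$ is $p(0)^2 = 1 + E$. Thus~\eqref{eq:upper} follows from $|z + \rho| \le (1 + |z|) \rho$, and~\eqref{eq:lower} follows from $|z + \rho| \ge \max(\rho, |z|)$, valid when $\real z \ge 0$.

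Let $v = \mu / E$. Since $|i \mu + \rho(t)| = E / \cos t$, we have $\Arg(i \mu + \rho(t)) = \arcsin(v \cos t)$, and so $\Arg p(i \mu) = \thet_\mu$. Finally, $\arcsin$ is increasing and convex on $[0, 1]$, whence
\[
 0 < \arcsin(\cos t) - \arcsin(v \cos t) \le \arcsin 1 - \arcsin v = \arctan \frac{1}{\mu} \le \frac{1}{\mu} .
\]
As $\arcsin(\cos t) = \pi/2 - t$, integration over $(0, \pi/2)$ gives~\eqref{eq:thetaest}.
\end{proof}

\begin{remark}
\label{rem:theta}
This remark serves only to compare Theorem~\ref{th2} with~\cite{kkm13}, where the phase shift is defined as
\begin{equation}
\label{eq:thetaold}
 \frac{1}{\pi} \int_0^\infty \frac{\mu}{s^2 - \mu^2} \, \log \frac{E + \sqrt{1 + s^2}}{2 E} \, ds .
\end{equation}
By~\eqref{eq:factor} at $z = i s$ and at $z = i \mu$, the logarithm is equal to
\[
 \frac{1}{\pi} \int_0^{\pi/2} \log \frac{\rho(t)^2 + s^2}{\rho(t)^2 + \mu^2} \, dt = \frac{1}{\pi} \int_0^{\pi/2} \int_{\rho(t)}^\infty \frac{2 r (s^2 - \mu^2)}{(r^2 + s^2)(r^2 + \mu^2)} \, dr \, dt .
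\]
Substitute this in~\eqref{eq:thetaold} and integrate first in $s$ and then in $r$, using Tonelli's theorem. The result is $\pi^{-1} \int_0^{\pi/2} \arctan(\mu / \rho(t)) dt = \Arg p(i \mu) = \thet_\mu$.
\end{remark}

\section{Proofs}
\label{sec:proofs}

Throughout this section $a \mu \ge \pi/4$, and $\sigma \in \{1, -1\}$ is the parity of the eigenfunction to be constructed.

\subsection{Interaction of the two walls}

For $r \ge 1$, let
\[
 \gamma(r) = \frac{\sqrt{r^2 - 1} \, e^{-2 a r}}{\pi \, p(r)^2} .
\]

\begin{lemma}
\label{lem:h}
There is a holomorphic function $h$ in $\C \setminus (-\infty, -1]$ such that
\begin{equation}
\label{eq:h}
 h(z) = 1 + \sigma \int_1^\infty \frac{h(r) \gamma(r)}{r + z} \, dr ,
\end{equation}
$h(\bar{z}) = \overline{h(z)}$, $h$ is bounded for $\real z \ge -1/2$, and $|h(z) - 1| \le 1/3$ for $\real z \ge 0$. For each $\sigma$, the number $\delta_\mu = \Arg h(i \mu)$ depends continuously on $\mu$, and
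\begin{equation}
\label{eq:delta}
 |\delta_\mu| < \frac{\pi}{8} , \qquad |\delta_\mu| \le \frac{(1 + 2 a) e^{-2 a}}{9 a^2 \mu^2} .
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:lower}, $0 \le \gamma(r) \le r e^{-2 a r} / (\pi \mu)$. Hence
\[
 \int_1^\infty \frac{\gamma(r)}{r} \, dr \le \frac{1}{2 \pi a \mu} \le \frac{2}{\pi^2} < \frac{1}{4} .
\]
For $\real z \ge 0$, define
\[
 h_0(z) = 1 , \qquad h_{j+1}(z) = \int_1^\infty \frac{h_j(r) \gamma(r)}{r + z} \, dr , \qquad h(z) = \sum_{j = 0}^\infty \sigma^j h_j(z) .
\]
Since $|r + z| \ge r$, we have $|h_j| \le 4^{-j}$, and by dominated convergence each $h_j$ is jointly continuous in $(\mu, z)$. Thus $h$ is jointly continuous, it is real on $[1, \infty)$, it solves~\eqref{eq:h}, and $|h - 1| \le 1/3$. The right-hand side of~\eqref{eq:h} extends $h$ holomorphically to $\C \setminus (-\infty, -1]$. The extension is bounded for $\real z \ge -1/2$, because there $|r + z| \ge r/2$.

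The first bound in~\eqref{eq:delta} holds because $1/3 < \sin(\pi/8)$. In particular $|\delta_\mu| \le \pi/6$, and so $|\delta_\mu| \le (\pi/3) |\sin \delta_\mu| \le (\pi/3) |h(i \mu) - 1|$. Using~\eqref{eq:h} and $|r + i \mu| \ge \mu$, we obtain
\[
 |\delta_\mu| \le \frac{\pi}{3} \cdot \frac{4}{3} \cdot \frac{1}{\pi \mu^2} \int_1^\infty r e^{-2 a r} dr = \frac{(1 + 2 a) e^{-2 a}}{9 a^2 \mu^2} . \qedhere
\]
\end{proof}

\subsection{Exact eigenfunctions}

\begin{lemma}
\label{lem:exact}
Let $n \ge 1$ and $\sigma = (-1)^{n-1}$, and suppose that
\begin{equation}
\label{eq:quant}
 a \mu + \thet_\mu - \delta_\mu = \frac{n \pi}{2} .
\end{equation}
Then $E = \sqrt{1 + \mu^2}$ is an eigenvalue of $H$. A corresponding eigenfunction $\ph$ satisfies $\ph(-x) = \sigma \ph(x)$, and it is given by $\fourier \ph(\xi) = \Psi(i \xi)$, where
\begin{equation}
\label{eq:psi}
 \Psi(z) = \frac{e^{a z} p(z) h(-z) + \sigma e^{-a z} p(-z) h(z)}{z^2 + \mu^2} .
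\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: $\ph$ is well defined and nonzero.}
At $z = i \xi$, the numerator in~\eqref{eq:psi} is $w(\xi) + \sigma \overline{w(\xi)}$, where $w(\xi) = e^{i a \xi} p(i \xi) \overline{h(i \xi)} \ne 0$. A continuous argument of $w(\xi)$ is
\[
 a \xi + \Arg p(i \xi) - \Arg h(i \xi) ,
\]
where $|\Arg p(i \xi)| \le \pi/4$ and $|\Arg h(i \xi)| < \pi/8$. This argument takes all real values, so the numerator is not identically zero. At $\xi = \mu$ the argument is $n \pi / 2$ by~\eqref{eq:quant}. Hence $\overline{w(\mu)} = (-1)^n w(\mu)$, and the numerator vanishes at $\pm i \mu$.

It follows that $\Psi$ is holomorphic in the strip $|\real z| < 1$. By~\eqref{eq:upper}, $\Psi(z) = O(|z|^{-3/2})$ as $|z| \to \infty$ with $|\real z| \le 1/2$. Also, $\Psi(-z) = \sigma \Psi(z)$ and $\Psi(\bar{z}) = \overline{\Psi(z)}$. Therefore,
\[
 \ph(x) = \frac{1}{2 \pi i} \int_{i \R} e^{x z} \Psi(z) \, dz
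\]
is a nonzero real function in $L^2(\R)$, with $\ph(-x) = \sigma \ph(x)$ and $Q(\ph, \ph) < \infty$.

\emph{Step 2: $\ph$ vanishes outside $D$.}
By symmetry, it is enough to consider $x \le -a$. Let
\[
 g(z) = \frac{e^{(x + a) z} p(z)}{z^2 + \mu^2} , \qquad u(z) = \frac{e^{-2 a z} h(z)}{p(z)^2} .
\]
Both functions are holomorphic for $\real z > 0$, and $g(z) = O(|z|^{-3/2})$ in the half-plane $\real z \ge 1/2$. Move the line of integration to $\ell = \{\real z = 1/2\}$. By~\eqref{eq:factor},
\begin{equation}
\label{eq:two}
 \ph(x) = \frac{1}{2 \pi i} \int_\ell g(z) h(-z) \, dz + \frac{\sigma}{2 \pi i} \int_\ell g(z) (E + \omega(z)) u(z) \, dz .
\end{equation}
Closing the contour to the right, we find that
\[
 \int_\ell g(z) \, dz = 0 , \qquad \frac{1}{2 \pi i} \int_\ell \frac{g(z)}{r - z} \, dz = g(r) \quad \text{for $r \ge 1$.}
\]
Hence, by~\eqref{eq:h} and Fubini's theorem, the first term in~\eqref{eq:two} is $\sigma \int_1^\infty g(r) h(r) \gamma(r) dr$.

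In the second term, $(E + \omega) u$ is bounded in $\{\real z \ge 1/2\} \setminus [1, \infty)$, because $|E + \omega(z)| \le E + 1 + |z| \le 2 |p(z)|^2$ by~\eqref{eq:lower}. We may therefore fold $\ell$ onto the two sides of the cut $[1, \infty)$. Since $\omega(r \pm i 0) = \mp i \sqrt{r^2 - 1}$, the second term is
\[
 \frac{\sigma}{2 \pi i} \int_1^\infty g(r) u(r) \bigl( \omega(r + i 0) - \omega(r - i 0) \bigr) dr = -\sigma \int_1^\infty g(r) h(r) \gamma(r) \, dr .
\]
The two terms cancel, so $\ph(x) = 0$.

\emph{Step 3: $\ph$ satisfies~\eqref{eq:weak}.}
By~\eqref{eq:factor}, $z^2 + \mu^2 = E^2 - \omega(z)^2 = (E - \omega(z)) p(z) p(-z)$, and so
\[
 (E - \omega(z)) \Psi(z) = e^{a z} \, \frac{h(-z)}{p(-z)} + \sigma e^{-a z} \, \frac{h(z)}{p(z)} .
\]
Let $f \in C_c^\infty(D)$ and $F(z) = \int_D e^{x z} f(x) dx$. Then $F$ is entire, $F(i \xi) = \overline{\fourier f(\xi)}$, and integration by parts gives $|F(z)| \le C (1 + |z|)^{-2} e^{a |\real z|}$. By Plancherel's theorem,
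\[
 E \langle \ph, f \rangle - Q(\ph, f) = \frac{1}{2 \pi i} \int_{i \R} e^{a z} F(z) \, \frac{h(-z)}{p(-z)} \, dz + \frac{\sigma}{2 \pi i} \int_{i \R} e^{-a z} F(z) \, \frac{h(z)}{p(z)} \, dz .
\]
The first integrand is holomorphic and $O(|z|^{-2})$ for $\real z \le 0$, and the second one for $\real z \ge 0$. Both integrals vanish by Cauchy's theorem. By Subsection~\ref{sec:def}, $H \ph = E \ph$.
\end{proof}

\subsection{Estimates for eigenvalues}

\begin{lemma}
\label{lem:main}
The eigenvalues of $H$ are simple. For every $n \ge 1$ we have $E_n = \sqrt{1 + \mu_n^2}$, where $\mu_n$ solves~\eqref{eq:quant} with $\sigma = (-1)^{n-1}$, and $|a \mu_n - n \pi / 2| < \pi/4$.
\end{lemma}

\begin{proof}
The function $\thet_\mu - \delta_\mu$ is continuous, and its absolute value is less than $\pi/4$. By the intermediate value theorem, \eqref{eq:quant} has a solution $\mu_n$ with $a \mu_n \in (n \pi/2 - \pi/4, n \pi/2 + \pi/4)$. These intervals are disjoint. Hence, by Lemma~\ref{lem:exact}, the numbers $e_n = \sqrt{1 + \mu_n^2}$ form a strictly increasing sequence of eigenvalues of $H$.

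By~\eqref{eq:thetaest}, \eqref{eq:delta} and~\eqref{eq:quant},
\begin{equation}
\label{eq:mun}
 a \mu_n = \frac{n \pi}{2} - \frac{\pi}{8} + O\left( \frac{1}{n} \right) .
\end{equation}
For all large $n$ we thus have $a \mu_n < n \pi / 2$, and so $e_n < E_{n+1}$ by Proposition~\ref{prop:neumann}. But at most $n$ eigenvalues, counted with multiplicity, are less than $E_{n+1}$. Therefore $E_j = e_j$ for $j = 1, \ldots, n$. Since $n$ is arbitrarily large, $E_j = e_j$ for all $j$, and in particular the sequence $E_j$ is strictly increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
By~\eqref{eq:quant} and the definition of $\tilde{\mu}_n$,
\[
 a (\mu_n - \tilde{\mu}_n) + (\thet_{\mu_n} - \thet_{\tilde{\mu}_n}) = \delta_{\mu_n} .
\]
The two terms on the left have the same sign, so $a |\mu_n - \tilde{\mu}_n| \le |\delta_{\mu_n}|$. Using~\eqref{eq:delta} and $a \mu_n > n \pi / 4$, we conclude that
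\[
 \left| E_n - \sqrt{1 + \tilde{\mu}_n^2} \right| \le |\mu_n - \tilde{\mu}_n| \le \frac{16 (1 + 2 a) e^{-2 a}}{9 \pi^2 n^2 a} < \frac{1}{5 n^2} \left( 2 + \frac{1}{a} \right) e^{-2 a} . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Lemma~\ref{lem:main} gives simplicity. The asymptotic formula follows from~\eqref{eq:mun}, because $0 < E_n - \mu_n < 1 / (2 \mu_n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ck18}
P.~Chigansky, M.~Kleptsyna,
\emph{Exact asymptotics in eigenproblems for fractional Brownian covariance operators}.
Stochastic Process. Appl. 128 (2018), 2007--2059; arXiv:1601.05715.

\bibitem{kkm13}
K.~Kaleta, M.~Kwa\'snicki, J.~Ma{\l}ecki,
\emph{One-dimensional quasi-relativistic particle in the box}.
Rev. Math. Phys. 25 (2013), 1350014; arXiv:1110.5887.

\bibitem{kkm16}
K.~Kaleta, M.~Kwa\'snicki, J.~Ma{\l}ecki,
\emph{Asymptotic estimate of eigenvalues of pseudo-differential operators in an interval}.
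J. Math. Anal. Appl. 439 (2016), 896--924; arXiv:1507.05483.

\bibitem{kkms10}
T.~Kulczycki, M.~Kwa\'snicki, J.~Ma{\l}ecki, A.~St\'os,
\emph{Spectral properties of the Cauchy process on half-line and interval}.
Proc. London Math. Soc. 101 (2010), 589--622.

\bibitem{k11}
M.~Kwa\'snicki,
\emph{Spectral analysis of subordinate Brownian motions on the half-line}.
Studia Math. 206 (2011), 211--271.

\bibitem{k12}
M.~Kwa\'snicki,
\emph{Eigenvalues of the fractional Laplace operator in the interval}.
J. Funct. Anal. 262 (2012), 2379--2402.

\bibitem{kmr13}
M.~Kwa\'snicki, J.~Ma{\l}ecki, M.~Ryznar,
\emph{First passage times for subordinate Brownian motions}.
Stochastic Process. Appl. 123 (2013), 1820--1850.

\bibitem{kw26}
M.~Kwa\'snicki, J.~Wszo{\l}a,
\emph{Dirichlet--Neumann bracketing for nonlocal operators}.
Preprint, 2026, arXiv:2609.24892.

\bibitem{lm65}
A.~Leonard, T.~W.~Mullikin,
\emph{Integral equations with difference kernels on finite intervals}.
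Trans. Amer. Math. Soc. 116 (1965), 465--473.

\bibitem{n22}
A.~I.~Nazarov,
\emph{On comparison of fractional Laplacians}.
Nonlinear Anal. 218 (2022), 112790.

\bibitem{n58}
B.~Noble,
\emph{Methods Based on the Wiener--Hopf Technique for the Solution of Partial Differential Equations}.
Pergamon Press, 1958.

\bibitem{p03}
B.~V.~Pal'tsev,
\emph{Asymptotic behaviour of the spectra of integral convolution operators on a finite interval with homogeneous polar kernels}.
Izv. Math. 67 (2003), 695--779.

\bibitem{s12}
K.~Schm\"udgen,
\emph{Unbounded Self-adjoint Operators on Hilbert Space}.
Grad. Texts in Math. 265, Springer, 2012.

\bibitem{u71}
S.~Ukai,
\emph{Asymptotic distribution of eigenvalues of the kernel in the Kirkwood--Riseman integral equation}.
J. Math. Phys. 12 (1971), 83--92.

\bibitem{z26}
C.~Zhang,
\emph{Eigenvalues and eigenfunctions of the fractional Laplacian on the interval}.
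Preprint, 2026, arXiv:2608.23457.

\end{thebibliography}

\end{document}
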